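\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathsf T}
\newcommand{\Po}{\mathsf P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ham}{d_{\mathrm H}}
\newcommand{\fl}{\operatorname{fl}}

\title{Single-Variable Connectivity Beyond Reconstruction\\ in Random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
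\maketitle

\begin{abstract}
We prove that, for all sufficiently large fixed $k$, the solutions of random
$k$-SAT remain connected past the clustering (reconstruction) threshold.

\textbf{Connectivity beyond reconstruction.}
Wang, Yin, Yu and Zhang showed that reconstruction begins at clause density
$\frac{2^k}{k}(\ln k+\ln\ln k+\gamma_*+o_k(1))$, where $\gamma_*\approx0.871$,
and proved connectivity below this point. We show that there is an absolute
constant $\delta>0$ such that, up to density
\[
 \frac{2^k}{k}\bigl(\ln k+\ln\ln k+\gamma_*+\delta\bigr),
\]
a polynomial-time algorithm connects all but an exponentially small fraction
of the pairs of solutions by $O_k(n)$ single-variable flips through solutions.

\textbf{Reconstruction before shattering.}
Reconstruction therefore coexists with a giant component on an interval of
constant length on this scale, and shattering begins strictly later than
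reconstruction.

The algorithm adds carefully chosen clauses and then forgets which clauses it
added. The constant $\delta$ is not explicit, and the exact end of
connectivity remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

For large $k$, a random $k$-CNF formula with $n$ variables and $\alpha n$
clauses is satisfiable up to a density $\alpha$ close to $2^k\ln2$~\cite{DSS22}.
Its solutions reorganize much earlier, at the \emph{clustering} transition near
$2^k\ln k/k$~\cite{KMRSZ07,AC08}. Two properties go under this name.
\emph{Reconstruction} concerns information: in a uniform solution, far-away
variables help to predict a typical variable. \emph{Shattering} concerns
geometry: the solutions fall into exponentially small groups that are far
apart. The two are often presented as aspects of one transition; see, for
example, \cite[Section~I]{BS20b}.

To compare them, write
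\begin{equation}\label{eq:scale}
 \alpha=\frac{2^k}{k}\bigl(\ln k+\ln\ln k+c\bigr).
\end{equation}
Wang, Yin, Yu and Zhang~\cite{WYYZ26} proved that reconstruction begins at
$c=\gamma_*+o_k(1)$. Here $\gamma_*\approx0.871$ is the constant that Budzynski
and Semerjian~\cite{BS20a} had predicted for coloring problems. The same paper
proves that single-variable flips connect almost all solutions for
$c\le\gamma_*-o_k(1)$, and that shattering holds for
$c\ge\ln(34/13)\approx0.961$. It leaves the interval in between open.

That connectivity proof stops at $\gamma_*$ for a structural reason. Its paths
are built from Glauber dynamics for the uniform measure, and reconstruction
obstructs such dynamics~\cite{MS06}. Physicists have argued that the
obstruction may be entropic rather than geometric~\cite{MZ08,CR23}, and that
biased measures on solutions can postpone it~\cite{BRS19,BS20b}. But a uniform
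solution is exponentially atypical for a biased measure. Good behavior of a
biased measure therefore does not settle the following question.
\begin{center}
\emph{Does the connectivity of typical solutions end where reconstruction begins?}
\end{center}

\subsection{Main results}

The answer is no, and the two thresholds differ in the constant term of
\eqref{eq:scale}.

\paragraph{Model and conventions.}
The formula $\Phi$ consists of $m=\alpha n$ independent clauses, each with a
uniform set of $k$ variables and uniform signs. The \emph{mass} of a set of
solutions is its probability under the uniform measure $\mu_\Phi$ on
solutions. A \emph{satisfying path} is a sequence of solutions in which each
step flips one variable. Throughout, $k$ is a sufficiently large constant and
$n\ge n_0(k)$. The definition of $\gamma_*$ is recalled in
Section~\ref{sec:soft}.

\begin{theorem}[Connectivity beyond reconstruction]\label{thm:main}
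There is an absolute constant $\delta>0$ such that the following holds for
every sufficiently large $k$. There is a randomized $O_k(n^2)$-time algorithm
such that, if
\begin{equation}\label{eq:range}
 0\le\alpha\le\frac{2^k}{k}\bigl(\ln k+\ln\ln k+\gamma_*+\delta\bigr),
\end{equation}
then with probability at least $1-1/n$ the formula $\Phi$ is satisfiable and
has the following property. For all but an $e^{-\Omega_k(n)}$ fraction of the
pairs $\sigma,\tau$ of solutions, the algorithm finds a satisfying path of
length $O_k(n)$ from $\sigma$ to $\tau$ with probability at least $1-1/n$.

In particular, one component under single-variable flips has mass
$1-e^{-\Omega_k(n)}$.
\end{theorem}

\paragraph{Reconstruction before shattering.}
Let $v$ be a uniform variable and $\sigma\sim\mu_\Phi$. Reconstruction means
that revealing $\sigma$ at distance at least $r$ from $v$ changes the marginal
of $\sigma_v$ by an expected amount that does not vanish as $n\to\infty$ and
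then $r\to\infty$. Shattering requires a partition of the solutions into parts
of exponentially small mass at pairwise linear Hamming distance.

\begin{corollary}\label{cor:gap}
Fix $c\in(\gamma_*,\gamma_*+\delta]$. For all sufficiently large $k$,
reconstruction holds at the density \eqref{eq:scale}, but with high
probability the solution space is not shattered.
\end{corollary}
\begin{proof}
Reconstruction holds for every fixed $c>\gamma_*$ and large $k$ by
\cite[Theorem~1.2]{WYYZ26}. In a partition whose parts are at distance greater
than one, the component from Theorem~\ref{thm:main} lies in a single part.
\end{proof}

\paragraph{Summary of the results.}
Connectivity holds strictly beyond reconstruction, but we do not determine
where it ends. The constant $\delta$ comes from a compactness argument and a
large auxiliary tree, and we have no useful numerical value for it. The range
$\gamma_*+\delta<c<\ln(34/13)$ is still open.

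\subsection{Comparison with previous results}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Source & Density & Guarantee\\
\midrule
\cite{CMM23} & $\alpha\le2^{k/6}$ & connectivity by moves of $O_k(\ln n)$ variables\\
\cite{CGG24} & $\alpha\le2^{0.227k}$ & connectivity by moves of $O_k(\ln n)$ variables\\
\cite[Theorem 1.1]{WYYZ26} & $c\le\gamma_*-(\ln\ln k)^{-1/16}$ & single flips, component of mass $1-1/n$\\
\textbf{Theorem~\ref{thm:main}} & $c\le\gamma_*+\delta$ & single flips, component of mass $1-e^{-\Omega_k(n)}$\\
\midrule
\cite[Theorem 1.2]{WYYZ26} & $c\ge\gamma_*+o_k(1)$ & reconstruction\\
\cite[Theorem 1.4]{WYYZ26} & $c\ge\ln(34/13)$ & shattering\\
\bottomrule
\end{tabular}
\caption{Results on the scale \eqref{eq:scale}. The last two rows assume
$\alpha\le2^k(\ln2-1/\ln k)$.}
\label{tab:comparison}
\end{table}

Table~\ref{tab:comparison} lists the earlier bounds. To our knowledge,
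Theorem~\ref{thm:main} is the first proof of a giant component in random
$k$-SAT above the reconstruction threshold. The recent sampler of Galanis and
Zhang~\cite{GZ26} for random colorings also works in the non-reconstruction
regime.

The closest nonrigorous work concerns biased measures. Budzynski and
Semerjian~\cite{BS20b} computed that a bias depending on forced variables
moves the clustering constant for hypergraph bicoloring from $0.871$ to about
$0.977$. Cavaliere and Ricci-Tersenghi~\cite{CR23} report, for a continuous
coloring model, that planted solutions above the clustering threshold
decorrelate in simulations of a biased dynamics. Our bias is a different one.
It is designed so that a uniform solution becomes an exact sample of the
biased planted law after clauses are added.

\subsection{Technical overview}

\paragraph{Concealed pins.}
Given a solution $x$, we mark a small fraction of the clauses at random. A
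marked clause whose only true literal is on $v$ is called a \emph{pin} on $v$.
We then add extra pins at those $v$ that are the root of a copy of a certain
tree $G$, and forget which pins were added. The conditional law of $x$ given
the enlarged formula is an explicit biased measure. A dynamics that is
reversible for this measure is stationary from the first step, and it never
violates an original clause. Hiding a planted solution by reweighting is an
older idea~\cite{KMZ12}. The constraint here is that we may only add clauses.

It may seem that more pins must make reconstruction easier. They need not,
because their rate depends on unobserved values. We pin $v$ more often exactly
when the pin is misleading about many neighbors of $v$
(Lemma~\ref{lem:gadget}).

\paragraph{A perturbation at criticality.}
We show that the extra pins push the tree recursion past its critical point
(Theorem~\ref{thm:escape}). This is in the spirit of the enhancement arguments
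of Aizenman and Grimmett~\cite{AG91}, but our perturbation has both helpful and
harmful effects, and they must be compared at a marginally stable fixed point.
We write the linearized recursion as a killed symmetric random walk
(Section~\ref{sec:tests}). Harnack bounds for this walk
(Lemma~\ref{lem:harnack}) provide weights under which the helpful effects
dominate.

\paragraph{From local updates to paths.}
Past the critical point, local resampling flips many variables, and a walk
made of these updates moves far from its start. We then use the scheme of
\cite{WYYZ26}: interpolate between $\sigma$ and $\tau$, run coupled walks from
the intermediate assignments, and repair their endpoints. The repair and
transfer results of that paper are used as black boxes. Its small-set
expansion argument is adapted to our weighted measure in
Section~\ref{sec:walk}.

\section{Preliminaries}

\subsection{Formula laws and repairs}

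Formulas are multisets of clauses, and $\Omega_F$ is the set of solutions of
$F$. A clause \emph{forces} $v$ under $x$ if its only true literal is on $v$.
We write $F[x]$ for the clauses of $F$ satisfied by $x$. Two variables are at
distance one if they share a clause. Let $\Po[\ell]$ be the law of a formula
with a Poisson number, of mean $\ell2^kn/k$, of uniform clauses. Under any
fixed assignment, each variable then lies in $\mathrm{Pois}(\ell)$ clauses of
each of the $2^k$ truth patterns. Put
\[
 \rho=k^{-100\lceil(\ln k)^6\rceil},\qquad \eta=\frac{(\ln k)^{10}}{64k}.
\]

For a suitable constant $D_k$, call a variable \emph{tame} in $F$ if its ball
of radius $2k+4$ is a tree whose variables have degree at most $D_k$. Call $F$
\emph{regular} if at most $\eta n$ variables are not tame, and every nonempty
set $A$ of at most $\rho n$ variables contains fewer than $2|A|/k$ clauses.
Subformulas of regular formulas are regular. We use three results from
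\cite{WYYZ26}.

\begin{proposition}[Regularity; {\cite[Lemma 7.6]{WYYZ26}}]\label{prop:reg}
A formula with at most $2^kn$ clauses on independent uniform variable sets is
regular with probability at least $1-n^{-4}$.
\end{proposition}

\begin{proposition}[Repair; {\cite[Lemmas 7.4, 7.5, 7.11, 7.12]{WYYZ26}}]\label{prop:repair}
Let $\ell\le\ln k+\ln\ln k+1$, fix $x$, let $\Psi,\Psi'\sim\Po[\ell]$ be
independent, and put $F'=\Psi[x]$. With probability at least
$1-e^{-\rho^8n}$, the following holds for every regular $F^+$ with
$F'\subseteq F^+\subseteq F'\cup\Psi'$ such that at most $\rho^4n$ clauses of
$F^+\setminus F'$ have fewer than two true literals under $x$.

Given any set $V$ of at most $\rho^2n/2$ variables, a deterministic
$O_k(n^2)$-time procedure finds $U\supseteq V$ with
$|U|\le|V|/(2\rho)+\rho^2n/8$, and a solution of $F^+$ that equals $x$ outside
$U$. For every $F\subseteq F^+$, it joins any two solutions of $F$ that equal
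$x$ outside $U$ by a satisfying path for $F$ of length at most $2|U|$.
\end{proposition}

When this conclusion holds, we say that $x$ is \emph{repairable} in $F^+$.

\begin{proposition}[Transfer; {\cite[Lemmas 2.8, 2.9, 7.1]{WYYZ26}}]\label{prop:transfer}
Let $1\le m\le2^kn/512$ and $\ell=km/(2^kn)$. There is an event $\mathcal Z$
for $\Phi$, of probability at least $1-1/(2n)$, on which $\Phi$ is satisfiable
and which has the following property. Let $\Phi_{\rm aux}$ be an independent
copy of $\Phi$. Let $\Phi_+$ consist of $\Phi$ and the clauses of
$\Phi_{\rm aux}$ violated by $\sigma$ or by $\tau$. Suppose that
$b(\Psi,\sigma,\tau)\in[0,1]$ has mean at most $\varepsilon$ under
$\Psi\sim\Po[\ell]$, for all fixed $\sigma,\tau$. Then, for independent
$\sigma,\tau\sim\mu_\Phi$,
\[
 \E\bigl[\mathbf 1_{\mathcal Z}\,b(\Phi_+,\sigma,\tau)\bigr]
 \le\varepsilon\exp\bigl((3/4)^kn\bigr).
\]
\end{proposition}

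\subsection{The soft-field recursion}\label{sec:soft}

Put $q(z)=(1+\tanh z)/2$ and $a(q)=-\frac12\ln q$. For an even finite measure
$\nu$ on $\mathbb R$ with $\int\cosh z\dd\nu<\infty$, write $|\nu|$ for its
mass and set
\[
 \langle\psi,\nu\rangle=\int\psi(q(z))\cosh z\,\nu(\mathrm dz),\qquad
 I(\nu)=\int e^{-|z|}\,\nu(\mathrm dz)=\langle2\min\{q,1-q\},\nu\rangle .
\]
Define an even signed measure $\Sigma_\nu$ by requiring, for bounded even $\phi$,
\[
 \int\phi\dd\Sigma_\nu
 =2\bigl\langle\sqrt q\,\phi(a(q))+\sqrt{1-q}\,\phi(a(1-q))-\phi(0),\ \nu\bigr\rangle .
\]
With $e^{*\Sigma}=\sum_{j\ge0}\Sigma^{*j}/j!$, the recursion of
\cite[Definition~4.2]{WYYZ26}, which originates in \cite{BS20a}, reads
$\R_\beta\nu=\beta e^{*\Sigma_\nu}$. This measure has mass $\beta e^{h(\nu)}$,
where $h(\nu)=\Sigma_\nu(\mathbb R)$ lies in $[c_0|\nu|,|\nu|]$ and
$c_0=2\sqrt2-2$. Let $\nu_r^\gamma$ be the $r$th iterate of $\R_{e^{-\gamma}}$
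started from the zero measure. Then
\[
 \gamma_*=\inf\Bigl\{\gamma:\sup_r|\nu_r^\gamma|<\infty\Bigr\},\qquad
 \beta_*=e^{-\gamma_*},\qquad \R=\R_{\beta_*}.
\]

\begin{proposition}[{\cite[Theorem 4.4, Lemma 4.10, proof of Lemma 4.6]{WYYZ26}}]\label{prop:soft}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $c_0\le\gamma_*<1$ and $|\nu_r^{\gamma_*}|\uparrow1$.
\item If $T\ge2$ and $\nu$ is supported on $[-T,T]$, then
$\R_\beta\nu([-T,T])\ge\beta e^{h(\nu)}/(10(1+h(\nu)))$.
\item Write the Fourier transform of $\R_\beta\nu$ as $|\R_\beta\nu|e^{-A(t)}$.
For $0<t\le1/10$,
\[
 A(t)\ge\int\Bigl(1-\cos tz+\frac{t^2}{64}e^{-4|z|}-te^{-2/t}\Bigr)\nu(\mathrm dz).
\]
\end{enumerate}
\end{proposition}

By H\"older's inequality, $\int e^{-4|z|}\dd\nu\ge I(\nu)^4/|\nu|^3$. Hence
there are absolute constants $c_2,t_0\in(0,1/10)$ such that, whenever
$|\nu|\le100$ and $I(\nu)\ge1/3$,
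\begin{equation}\label{eq:fourier}
 A(t)\ge\int(1-\cos tz)\,\nu(\mathrm dz)+c_2t^2\qquad(0<t\le t_0).
\end{equation}

\section{The soft-field recursion at criticality}

\subsection{Tests and linearization}\label{sec:tests}

A \emph{test} is a bounded, even, nonnegative function $\kappa$ on
$\mathbb R$. Let $E(z)=e^{-|z|}/2$ and $[\kappa,\nu]=\int(E*\kappa)\dd\nu$. For
even finite signed measures, write $\nu\preceq\nu'$ if
$[\kappa,\nu]\le[\kappa,\nu']$ for all tests. Equivalently,
$E*\nu\le E*\nu'$. Both $|\nu|=[1,\nu]$ and $I(\nu)=2(E*\nu)(0)$ are monotone
in this order, and
\begin{equation}\label{eq:ordergap}
 \nu\preceq\nu'\quad\Longrightarrow\quad
 [\kappa,\nu'-\nu]\le\|\kappa\|_\infty\bigl(|\nu'|-|\nu|\bigr).
\end{equation}
The Fourier transform of $E*\nu$ is $\widehat\nu(t)/(1+t^2)$. For positive
measures, convergence of $E*\nu$ in $L^1$ therefore implies weak convergence,
which we denote by $\Rightarrow$.

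To each test we attach two functions:
\begin{align*}
 P_\kappa(x,y)&=\frac12\int\min\{xe^{-t},ye^t\}\,\kappa(t)\dd t
 =\sqrt{xy}\;(E*\kappa)\Bigl(\frac12\ln\frac xy\Bigr),\\
 \varphi_\kappa(q)&=\partial_xP_\kappa(1,q)=\frac12\int_{a(q)}^\infty e^{-t}\kappa(t)\dd t.
\end{align*}
The function $P_\kappa$ is symmetric, concave, homogeneous of degree one, and
nondecreasing in each argument. It vanishes on the axes. Also
$[\kappa,\nu]=\langle2P_\kappa(q,1-q),\nu\rangle$ and
$\varphi_\kappa'(q)=\frac14q^{-1/2}\kappa(a(q))$. Finally, define
\[
 \T\kappa(z)=(1-q)^{3/2}\kappa(a(q))+q^{3/2}\kappa(a(1-q)),\qquad q=q(z).
\]
This operator maps tests to tests, and $\T1\le1$.

\begin{lemma}[Linearization]\label{lem:linear}
For every test $\kappa$,
\begin{equation}\label{eq:T}
 [\kappa,\Sigma_\nu]
 =2\bigl\langle P_\kappa(1,q)+P_\kappa(1,1-q)-P_\kappa(1,1),\ \nu\bigr\rangle
 =[\T\kappa,\nu].
\end{equation}
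If $\Sigma,\Sigma'$ are even finite signed measures that are nonnegative off
the origin, then
\begin{equation}\label{eq:mv}
 [\kappa,e^{*\Sigma}-e^{*\Sigma'}]=[\bar\mu*\kappa,\Sigma-\Sigma'],
 \qquad \bar\mu=\int_0^1e^{*(t\Sigma+(1-t)\Sigma')}\dd t\ge0 .
\end{equation}
In particular, $\Sigma\mapsto e^{*\Sigma}$ and $\R_\beta$ preserve $\preceq$.
\end{lemma}
\begin{proof}
The first equality in \eqref{eq:T} is the definition of $\Sigma_\nu$. For the
second, compare the functions
$P_\kappa(1,q)+P_\kappa(1,1-q)-P_\kappa(1,1)$ and $P_{\T\kappa}(q,1-q)$. Both
vanish at $q=0,1$, and both have second derivative
\[
 -\tfrac14\bigl(q^{-3/2}\kappa(a(q))+(1-q)^{-3/2}\kappa(a(1-q))\bigr).
\]
For \eqref{eq:mv}, differentiate $e^{*(t\Sigma+(1-t)\Sigma')}$ in $t$.
\end{proof}

The iterates $\nu_r^{\gamma_*}$ thus increase in the order $\preceq$. By
Proposition~\ref{prop:soft}(a) and monotone convergence, they converge weakly
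to an even probability measure $\nu_*$, and $\nu_r^{\gamma_*}\preceq\nu_*$. By
\eqref{eq:fourier}, $\nu_*$ is not the point mass $\delta_0$.

\subsection{Harnack bounds}

The operator $\kappa\mapsto\T(\mu*\kappa)$ describes a random walk with steps
$\mu$ that is killed near the origin. The next lemma concerns its expected
lifetime.

\begin{lemma}[Harnack bounds]\label{lem:harnack}
There are absolute constants $c_1,C_1>0$ with the following property. Let $\mu$
be an even measure with $|\mu|<1$ that is sufficiently close to $\nu_*$ in the
weak topology. Let $\kappa$ be the bounded solution of
$\kappa=1+\T(\mu*\kappa)$. Then $\kappa\le\Lambda:=1/(1-|\mu|)$ and
\begin{equation}\label{eq:harnack}
 c_1\kappa(0)\le(\mu*\kappa)(z)\le C_1e^{|z|/2}\kappa(0)\qquad(z\in\mathbb R).
\end{equation}
Moreover, $\kappa(0)\to\infty$ as $\mu\Rightarrow\nu_*$.
\end{lemma}
\begin{proof}
The solution is given by the Neumann series, so $\kappa\le\Lambda$. The
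condition $|(\ln g)'|\le3$ is preserved by sums and by convolution with $\mu$.
It is also preserved by $\T$, because
$|\partial_z\ln(1-q)^{3/2}|=3q$ and $|\partial_za(q)|=1-q$. Hence $\ln\kappa$
and $\ln(\mu*\kappa)$ are $3$-Lipschitz. For $q=q(-|z|)$ we have
$a(q)=|z|-\frac12\ln(1-q)$. Keeping only the corresponding term of $\T$ gives
\begin{equation}\label{eq:super}
 \kappa\ge1+J\cdot(\mu*\kappa),\qquad J(z)=(1+e^{-2|z|})^{-3}\ge\tfrac18 .
\end{equation}
This yields a comparison principle. Suppose $g$ is bounded, $g\le\kappa$ on a
set $B$, and $g\le1+J\cdot(\mu*g)$ off $B$. Then
$\sup(g-\kappa)_+\le|\mu|\sup(g-\kappa)_+$, so $g\le\kappa$ everywhere.

Put $H(z)=e^{-|z|/2}$. Since $\nu_*\ne\delta_0$, there are $M\ge1$ and
$c\in(0,1)$ with $\int_{|y|<M}\cosh(y/2)\,\nu_*(\mathrm dy)>1+2c$. The same
inequality holds for $\mu$ near $\nu_*$. As $\mu$ is even, it gives
$\mu*H\ge(1+2c)H$ on $\{|z|\ge M\}$. Enlarge $M$ so that $1-J\le cH/4$ on this
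set. There we also have $J\cdot(1+2c)\ge1+c$.

\emph{Lower bound.} Let $b=\frac12e^{-3M}\kappa(0)\le\Lambda$ and $g=b(1+H)$.
Then $g\le\kappa$ on $[-M,M]$. Outside this interval,
\[
 J\cdot(\mu*g)\ge b\bigl(|\mu|-cH/4+(1+c)H\bigr)\ge g-b/\Lambda\ge g-1 .
\]
Hence $\kappa\ge b$, and $\mu*\kappa\ge b/2$.

\emph{Upper bound.} For $z_0\ge3M$, let
$g(z)=e^{-3M}\kappa(z_0)\bigl(H(z-z_0)-H(z_0-M)\bigr)$. Then $g\le0$ on
$[-M,M]$ and $g\le\kappa$ on $[z_0-M,z_0+M]$. Elsewhere,
$J\cdot(\mu*g)\ge g$. So
$\kappa(2M)\ge g(2M)\ge e^{-3M}\kappa(z_0)e^{-z_0/2}$. It follows that
$\kappa(z)\le e^{9M}e^{|z|/2}\kappa(0)$ for all $z$. Since
$\mu*\kappa\le8\kappa$ by \eqref{eq:super}, this proves \eqref{eq:harnack}.

\emph{Divergence.} By \eqref{eq:super}, the function $u=\Lambda-\kappa\ge0$
satisfies $u\le\mu*u+(1-J)(\mu*\kappa)$. Iterate this inequality and
integrate, using $1-J\le3e^{-2|z|}$ and \eqref{eq:harnack}. We obtain
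$\int u\le4C_1\Lambda\kappa(0)$. On the other hand, $u\ge\Lambda/2$ when
$|z|\le\frac13\ln(\Lambda/2\kappa(0))$. Therefore
$\frac13\ln(\Lambda/2\kappa(0))\le4C_1\kappa(0)$. As $\mu\Rightarrow\nu_*$ we
have $\Lambda\to\infty$, and so $\kappa(0)\to\infty$.
\end{proof}

Call a function $\varphi$ on $[0,1]$ \emph{admissible} if it is absolutely
continuous, $\varphi(0)=0$, and
\begin{equation}\label{eq:admissible}
 \tfrac14c_1q^{-1/2}\le\varphi'(q)\le\tfrac14C_1q^{-3/4}.
\end{equation}
By \eqref{eq:harnack}, $\varphi_{\mu*\kappa}/\kappa(0)$ is admissible.
Admissible functions are bounded by $C_1$ and form an equicontinuous family.

\subsection{A tree on which pinning helps}

For an even finite measure $\nu$, let $X$ be the sum of $\ln(1+e^{2z})$ over a
Poisson process of intensity $e^{-z}\nu(\mathrm dz)$. Put $Z_\nu=X-X'$, where
$X'$ is an independent copy of $X$. Campbell's formula gives
$\E e^{X/2}\le e^{|\nu|}$. It also expresses $-\ln\E e^{-tX}$ as the
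$\nu$-integral of a bounded continuous function. So the law of $Z_\nu$ is
continuous in $\nu$. Write $Z=Z_{\nu_*}$.

Let $G$ be a finite tree with root $v_*$, and let $\xi\ge0$. Give each vertex
an independent fugacity, distributed as $e^Z$ with probability $e^{-\xi}$ and
equal to $0$ otherwise. Consider the hard-core model, in which an independent
set has weight equal to the product of its fugacities. Let $s_i$ be the
occupation probability of vertex $i$. Let $s_i'$ be the same probability after
the fugacity of $v_*$ is set to $0$. Put
$\widetilde\varphi(s)=\varphi(s)+\varphi(1-s)$.

\begin{lemma}[A helpful pin]\label{lem:gadget}
There are a tree $G$ of depth two and $\xi\in(0,(1-\gamma_*)/2)$ such that every
admissible $\varphi$ satisfies
\[
 \sum_{i\in G}\E\bigl[\widetilde\varphi(s_i')-\widetilde\varphi(s_i)\bigr]\ge1 .
\]
\end{lemma}
\begin{proof}
It suffices to obtain the bound $2$ when $\xi=0$, since a positive $\xi$
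changes the sum by at most $4C_1|G|^2\xi$. Let $v_*$ have $D$ children, each of
which has $j$ leaves as children. For a child $i$ of $v_*$, we have
$s_i=(1-s_{v_*})s_i'$. For a leaf $l$ below $i$, we have
$s_l=(1-s_i)\hat s_l$ and $s_l'=(1-s_i')\hat s_l$. Here
$\hat s_l=e^{Z_l}/(1+e^{Z_l})$, and $e^{Z_l}$ is the fugacity of $l$.

By \eqref{eq:admissible}, $\varphi(q)-\varphi((1-t)q)\le C_1t$ for
$q,t\in[0,1]$. We can now bound each term of the sum from below.
\begin{itemize}
\item The root contributes at least $-\varphi(1)\ge-C_1$.
\item For a child $i$, we have
$\varphi(s_i')-\varphi(s_i)\ge\frac14c_1s_{v_*}\sqrt{s_i'}$ and
$\varphi(1-s_i')-\varphi(1-s_i)\ge-C_1s_i'$.
\item For a leaf $l$ below $i$, we have $\varphi(s_l')-\varphi(s_l)\ge-C_1s_i'$
and $\varphi(1-s_l')\ge\varphi(1-s_l)$.
\end{itemize}
For the $D$ children, the $s_i'$ are independent copies of a variable $s$ whose
law depends only on $j$. Take $D=\lfloor1/\E s\rfloor$, so that
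$(1-\E s)^{D-1}\ge1/e$. We have
$s_{v_*}\ge\hat s_{v_*}\prod_i(1-s_i')$, and $\E\hat s_{v_*}=1/2$ by the symmetry
of $Z$. The sum in the lemma is therefore at least
\begin{equation}\label{eq:gadget}
 \frac{c_1}{16e}\cdot\frac{\E[\sqrt s\,(1-s)]}{\E s}-C_1(j+2).
\end{equation}

The odds of $s$ are $R=e^{Z_0}\prod_{l=1}^j(1+e^{Z_l})^{-1}$, with independent
copies $Z_0,\dots,Z_j$ of $Z$. Since $\E e^{Z/2}<\infty$, we may tilt their law
by $\sqrt R$. Write $\widetilde\E$ for the tilted expectation. Under the tilt,
$\ln R$ is a random walk in $j$ with independent, identically distributed,
strictly negative steps and an independent starting point. The ratio in
\eqref{eq:gadget} equals
\[
 \widetilde\E\bigl[(1+R)^{-3/2}\bigr]\Big/\widetilde\E\bigl[\sqrt R/(1+R)\bigr].
\]
The numerator tends to $1$ as $j\to\infty$. The denominator is at most
$\widetilde\E e^{-|\ln R|/2}$. This is summable in $j$, because the expected
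number of visits of the walk to a unit interval is uniformly bounded. So the
denominator is $o(1/j)$ along a subsequence, and \eqref{eq:gadget} tends to
infinity along it.
\end{proof}

We fix $G$ and $\xi$ from now on.

\section{Concealed pins and local updates}\label{sec:pins}

Let $\theta>0$ be a small constant, to be fixed by Theorem~\ref{thm:escape}.
Put
\[
 \delta=\theta^3,\quad \lambda=\ln k+\ln\ln k+\gamma_*+\delta,\quad
 \lambda_0=\lambda-\xi,\quad S=(k-1)\lambda_0,\quad \beta_0=Se^{-\lambda_0}.
\]
As $k\to\infty$, $\beta_0\to e^{\xi-\gamma_*-\delta}<1$. Constants written $C$
or hidden in $O(\cdot)$ may depend on $G$ and $\xi$, but not on $\theta$ or $k$.
We take $k$ large in terms of $\theta$.

\subsection{The pinned law}

Consider a formula $F$ in which some clauses are \emph{marked}, and a solution
$x$. A variable is \emph{free} if no unmarked clause forces it. The
\emph{conflict graph} on the free variables joins $v$ and $v'$ if some unmarked
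clause has exactly two true literals, on $v$ and on $v'$. An \emph{embedding}
is an injective homomorphism into this graph. Let $N_v$ count the embeddings of
$G$ that send $v_*$ to $v$, and put $g_v=\min\{\theta N_v,1\}$. Marked clauses
that force $v$ are \emph{pins} on $v$, and $p_v$ is their number.

\begin{definition}[Pinned formula]\label{def:pinned}
Let $\Phi_1\sim\Po[\lambda]$, and mark each of its clauses independently with
probability $\xi/\lambda$. Independently, let $\Phi_2\sim\Po[\xi]$, and give its
clauses independent uniform labels in $[0,1]$. For an assignment $x$, compute
the $g_v$ in $\Phi_1[x]$. The formula $F^x$ consists of $\Phi_1[x]$ together
with, as further marked clauses, the clauses of $\Phi_2$ that force some $v$
and have label at most $g_v$. The \emph{pinned law} is the law of $(F^x,x)$ for
uniform $x$.
\end{definition}

The formula $F^x$ does not record which marked clauses came from $\Phi_2$.
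Given $x$ and the unmarked clauses, the marked clauses form a Poisson process
whose intensity is multiplied by $1+g_v$ on the clauses that force $v$. Under
the pinned law, the conditional distribution of $x$ given $F$ is therefore
proportional, on $\Omega_F$, to
\begin{equation}\label{eq:weight}
 w(x)=\prod_ve^{-\xi g_v}(1+g_v)^{p_v}.
\end{equation}

\paragraph{The tree model.}
Each variable has $\mathrm{Pois}(\lambda_0)$ unmarked child clauses for each of
the $2^k-1$ satisfying truth patterns, and each clause has $k-1$ new children.
The values, or \emph{spins}, of the variables are independent and uniform, and
they determine the literal signs. Given all this, the counts
$p_v\sim\mathrm{Pois}(\xi(1+g_v))$ are independent. Each variable is also
\emph{exposed} independently with probability $1-e^{-\epsilon}$. Here
$\epsilon=\delta+O(1/\lambda)$ is specified in the proof of Lemma~\ref{lem:flow}.
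Put
\[
 \beta=\beta_0e^{-\xi-\epsilon},\qquad\text{so that }\beta\to\beta_*e^{-2\delta}
 \text{ as }k\to\infty.
\]
We write $\PP$ for this law. The law $\PP^\circ$ is defined in the same way,
except that the $N_v$ do not count embeddings that contain the root. Let
$W=\mathrm d\PP/\mathrm d\PP^\circ$.

\begin{lemma}[Likelihood ratio]\label{lem:W}
We have $W=1$ unless the root is free. There is a random variable $Y$, zero
unless the root is free, such that $S\,\E^\circ Y^4\le C$ and
\[
 |W-1|\le\theta Y,\qquad
 \Bigl|W-1-\theta\sum_\iota\bigl(p_{\iota(v_*)}-\xi\bigr)\Bigr|\le\theta^2Y .
\]
The sum is over the embeddings of $G$ that contain the root. The variable $Y$
also bounds the number of embeddings of subtrees of $G$ that contain the root,
even if each is weighted by the pin count at one of its vertices.
\end{lemma}
\begin{proof}
The root is free with probability $\beta_0/S$. Given this, its component in
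the conflict graph is a Galton--Watson tree with $\mathrm{Pois}(\beta_0)$
offspring. Let $Y_0$ be the sum of $1+p_v$ over its first four generations and
the root. Every exponential moment of $Y_0$ is bounded uniformly in $k$ and
$\theta$. Writing $g_v^\circ$ for the boosts under $\PP^\circ$,
\[
 \ln W=\sum_v\Bigl(p_v\ln\frac{1+g_v}{1+g_v^\circ}-\xi(g_v-g_v^\circ)\Bigr).
\]
Only variables within conflict distance two of the root contribute. Thus
$|\ln W|\le Y_0$, and all relevant embedding counts are at most $CY_0^{|G|}$.
Take $Y=e^{C'Y_0}$ with $C'$ large. If $C\theta Y_0^{|G|+1}\le1$, there is no
truncation in the $g_v$, and the bounds follow by Taylor expansion. Otherwise
they follow from $|\ln W|\le Y_0$.
\end{proof}

\subsection{The one-step comparison}

An \emph{observation} of the tree always contains the signed tree, the counts
$p_v$, the exposed set, and the spins of all pinned or exposed variables. It
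may contain further information, produced by a randomized rule that is
invariant under changes of sign. It comes with an observable event that the
root is \emph{active}. We require that an inactive root is not free and that
the observation determines its spin.

Let $q$ be the $\PP^\circ$-posterior probability that the root has spin $1$.
Define the even measure $\nu$ by $\langle\psi,\nu\rangle=S\,\E^\circ\psi(q)$ for
$\psi$ vanishing at $0$ and $1$. Put $u=S\,\PP^\circ(\text{active})$. Then
$\int\cosh z\dd\nu\le u$. Let $\overline W$ be the $\PP^\circ$-conditional
expectation of $W$ given the observation. Let $\bar q$ equal $q$ or $1-q$
according to an independent fair coin.

Now apply the observation rule to the subtree of each child of the root. Let
$\nu^+$ be the measure of the combined observation. A child clause is
\emph{kept} if exactly one of its children is active and all its other
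children have false literals. It is \emph{crowded} if at least two of its
children are active and all its inactive children have false literals.
\emph{Pruning} means that we also reveal all spins in the subtrees of all
children, except those of the active children of kept clauses.

\begin{lemma}[One-step comparison]\label{lem:step}
Suppose $u\le\lambda^{1/3}$. With or without pruning, $\nu^+=e^{*\Sigma}$ for an
even finite signed measure $\Sigma$ that is nonnegative off the origin. For
every test $\kappa$, with $P=P_\kappa$,
\begin{equation}\label{eq:step}
 [\kappa,\Sigma]=\bigl(\ln\beta+O(\lambda^{-1/3})\bigr)P(1,1)+[\T\kappa,\nu]
 +4S\,\E^\circ\bigl[P(\overline W,\bar q)-P(1,\bar q)\bigr].
\end{equation}
Consequently, for a constant $C_2$,
\begin{equation}\label{eq:sandwich}
 e^{-C_2\theta}\,\R\nu\preceq\nu^+\preceq e^{C_2\theta}\,\R\nu .
\end{equation}
\end{lemma}
\begin{proof}
Under $\PP^\circ$, given the root spin, the child clauses with their observed
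subtrees form a Poisson process. Fix the sign of the root literal. Let
$\Lambda_1$ and $\Lambda_0$ be the intensities of clauses with this sign when
that literal is true and false, respectively. Then
$|\Lambda_1|=|\Lambda_0|+\lambda_0$.

Consider two Poisson laws whose intensities $\Lambda,\Lambda'$ have equal
mass. The geometric mean of these laws is
$e^{-|\Lambda|}\sum_j(\sqrt{\mathrm d\Lambda\,\mathrm d\Lambda'})^{\otimes j}/j!$,
and log-likelihood ratios add over the points. The measure $\nu^+$ is the image
of this geometric mean under half the log-likelihood ratio, multiplied by $S$
and by the probability $e^{-\xi-\epsilon}$ that the root is neither pinned nor
exposed. Summing over the two signs gives $\nu^+=e^{*\Sigma}$ with
\begin{equation}\label{eq:bracket}
 [\kappa,\Sigma]=P(1,1)\ln\beta
 +2\Bigl(\int P(\mathrm d\Lambda_1,\mathrm d\Lambda_0)-P(1,1)|\Lambda_0|\Bigr).
\end{equation}

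The subtree of a child has law $\PP^\circ$ if the clause forces that child, and
law $\PP$ otherwise. These subtrees are independent, except when the clause
joins two of its children in the conflict graph. In that case both children
are active. The laws $\PP$ and $\PP^\circ$ agree on the event that the root is
inactive. We evaluate the bracket in \eqref{eq:bracket} on four observable
classes of clauses.
\begin{itemize}
\item Some inactive child has a true literal. This child is not free, so the
root literal does not affect the law of the subtrees. Here
$\Lambda_1=\Lambda_0$, and the contribution is zero.
\item All children are inactive and have false literals. Here $\Lambda_0=0$,
and the contribution is zero.
\item The clause is crowded. Each intensity gives this class mass at most
$\lambda_0\sum_{j\ge2}\binom{k-1}{j}(2u/S)^j=O(u^2/\lambda)$. The contribution
is $O(u^2/\lambda)P(1,1)$.
\item The clause is kept. The inactive children carry no information about the
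root. Consider the observation and the literal sign of the active child.
Relative to $2S(1-u/S)^{k-2}\PP^\circ$, the intensity $\Lambda_1$ has density
$\overline W$. Under $\Lambda_0$ the child's literal must be true and the clause
forces it, so the density is $\bar q$. The contribution is
\[
 2S(1-u/S)^{k-2}\,\E^\circ\bigl[P(\overline W,\bar q)-\bar qP(1,1)\bigr],
\]
where the integrand vanishes when the child is inactive.
\end{itemize}
Pruning changes none of these statements. Dropping the factor $(1-u/S)^{k-2}$
costs $O(u^2/\lambda)P(1,1)$. By \eqref{eq:T},
$4S\,\E^\circ[P(1,\bar q)-\bar qP(1,1)]=[\T\kappa,\nu]$. This proves
\eqref{eq:step}.

Concavity and monotonicity give
\begin{equation}\label{eq:crude}
 |P(x,q)-P(1,q)|\le|x-1|\,P(1,1)\qquad(x\ge0,\ 0\le q\le1).
\end{equation}
By Lemma~\ref{lem:W}, the last term of \eqref{eq:step} is therefore
$O(\theta)P(1,1)$. Since $P(1,1)=[\kappa,\delta_0]$, the measure $\Sigma$ lies
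between $\Sigma_\nu+(\ln\beta_*\pm C_2\theta)\delta_0$ in the order $\preceq$.
Now \eqref{eq:sandwich} follows from Lemma~\ref{lem:linear}.
\end{proof}

\subsection{Passing the critical point}

Let $\nu_r$ be the measure of the observation that reveals all spins at depth
at least $r$. Call a variable at depth $r$ active if it is free in its own
subtree. Call a variable at smaller depth inactive if it has a child clause
whose children are all inactive and have false literals. These definitions
meet our requirements, and Lemma~\ref{lem:step} without pruning takes $\nu_r$ to
$\nu_{r+1}$. The corresponding values of $u$ satisfy $u_0=\beta_0$ and
\[
 u_{r+1}=S\exp\bigl(-\lambda_0(1-u_r/S)^{k-1}\bigr)\le\beta_0e^{u_r}.
\]
So $u_r$ is bounded in terms of $r$ alone. We have $\nu_0=0$, and
$\nu_r\preceq\nu_{r+1}$ by Jensen's inequality.

\begin{theorem}[Escape from the critical point]\label{thm:escape}
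For every sufficiently small $\theta>0$ there is $L_0$ such that
$I(\nu_{L_0})\ge101$ for all sufficiently large $k$.
\end{theorem}

Without the extra pins, the limiting recursion would have parameter
$\beta_*e^{-2\delta}$, and its masses would stay below $1$.

\begin{proof}
Suppose that the conclusion fails along a sequence $\theta\to0$. For each such
$\theta$ we choose $k$ and $r$. All limits below are along this sequence.

\paragraph{Step 1: A nearly stationary depth.}
Put $r_0=\lceil1/\theta\rceil$ and $r_1=r_0+6\lceil100\theta^{-3}\rceil$. We
claim that $|\nu_{r_1}|\le100$ for arbitrarily large $k$. Suppose not. Since
$\int\cosh z\dd\nu_{r_1}\le u_{r_1}$, there is $T\ge2$, independent of $k$, with
$\nu_{r_1}([-T,T])\ge99$. Now suppose that $\nu_j$ dominates a measure on
$[-T,T]$ of mass at least $99$. By \eqref{eq:sandwich} and
Proposition~\ref{prop:soft}(b), $\nu_{j+1}$ dominates a measure on $[-T,T]$ of
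twice that mass. So $I(\nu_j)\ge101$ after a number of steps that does not
depend on $k$. This contradicts the choice of $\theta$.

Choose $k$ with $|\nu_{r_1}|\le100$ that is so large that $u_j\le\lambda^{1/3}$
for $j\le r_1$, that $\lambda^{-1/3}\le\theta^3$, and that
$|\ln(\beta/\beta_*)|\le3\theta^3$. By the pigeonhole principle, there is $r$ with
$r_0+5\le r<r_1$ and
\begin{equation}\label{eq:stationary}
 |\nu_{r+1}|-|\nu_{r-5}|\le\theta^3 .
\end{equation}

\paragraph{Step 2: The measures are nearly critical.}
Put $\mathsf m=e^{-C_2\theta}|\R\nu_r|$, so that
$\mathsf m\le|\nu_{r+1}|\le e^{2C_2\theta}\mathsf m$. Note that
$I(\nu_r)\ge I(\nu_1)\ge1/3$. Use the test $\kappa(z)=1-\cos tz$, for which
$(1+t^2)(E*\kappa)(z)=t^2+1-\cos tz$. By \eqref{eq:sandwich},
\eqref{eq:ordergap}, \eqref{eq:stationary} and \eqref{eq:fourier}, for
$0<t\le t_0$,
\[
 \mathsf m\bigl(t^2+1-e^{-A(t)}\bigr)\le|\nu_r|t^2+A(t)-c_2t^2+4\theta^3 .
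\]
For small $\theta$, we have $|\nu_r|-\mathsf m\le c_2$, and by continuity we can
choose $t\le t_0$ with $A(t)=\theta$. Then
$\mathsf m(1-e^{-\theta})\le\theta+4\theta^3$. Hence, for a constant $C_3$,
\begin{equation}\label{eq:mass}
 |\nu_{r+1}|\le1+C_3\theta .
\end{equation}
By \eqref{eq:sandwich} and induction, $\nu_j\succeq\nu_i^{\gamma_*+C_2\theta}$ for
$i\le j\le r_1$. For fixed $i$, the right side tends to $\nu_i^{\gamma_*}$ in
total variation. Together with \eqref{eq:mass}, this gives
$E*\nu_j\to E*\nu_*$ in $L^1$. Thus
\begin{equation}\label{eq:conv}
 \nu_j\Rightarrow\nu_*\qquad(r-5\le j\le r+1).
\end{equation}

\paragraph{Step 3: The first-order effect of the pins.}
We show that there is $c_3>0$ such that, for the depth-$r$ observation and all
admissible $\varphi$,
\begin{equation}\label{eq:gain}
 S\,\E^\circ\bigl[(W-1)\varphi(\bar q)\bigr]\ge c_3\theta
\end{equation}
once $\theta$ is small.

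Let $s$ be the $\PP^\circ$-posterior probability of the spin opposite to the
actual root spin. For the depth-$j$ observation, the measure
$S\,\PP^\circ(s\in\cdot)$ on $(0,1)$ is the image under $q(z)$ of
\[
 2(1-q(z))\cosh z\,\nu_j(\mathrm dz)=e^{-z}\nu_j(\mathrm dz).
\]
If the root is neither pinned nor exposed, then $s/(1-s)$ is the product of the
likelihood ratios of its child clauses. These were computed in the proof of
Lemma~\ref{lem:step}. Consider a kept clause whose active child has a true
literal, and write $s_{\rm c}$ and $\overline W_{\rm c}$ for the quantities of
that child.
\begin{itemize}
\item If the root literal is true, the ratio is $(1-s_{\rm c})/\overline W_{\rm c}$.
\item If the root literal is false, the ratio is $\overline W_{\rm c}/(1-s_{\rm c})$.
\end{itemize}
Up to total variation $o(1)$, each kind has intensity $S\,\PP^\circ$, restricted
to active children. Every other clause that does not force the root either
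has ratio $1$ or is crowded, and crowded clauses have total rate $o(1)$. Since
$S\,\E^\circ|\overline W-1|\le C\theta$, the product of the factors
$\overline W_{\rm c}^{\pm1}$ tends to $1$ in probability. Also
$-\ln(1-q(z))=\ln(1+e^{2z})$. By \eqref{eq:conv}, for observations of depth
$r-4,\dots,r$, the product over all clauses that do not force the root
converges in law to $e^Z$.

Root $G$ at an arbitrary vertex. Let $M$ consist of some vertex, at depth $d$,
together with its descendants. For the observation of depth $r-d$, define
\[
 \varrho_M=S\,\E^\circ\sum_\iota\delta_s,\qquad
 \varrho'_M=S\,\E^\circ\sum_\iota\frac{p_{\iota(v_*)}}{\xi}\,\delta_s .
\]
The sums are over embeddings of $M$ that send its top vertex to the root. If
$v_*\notin M$, put $\varrho_M'=\varrho_M$. We claim that $\varrho_M$ converges
weakly to $(e^\xi\beta_*)^{|M|}$ times the law of the occupation probability of
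the top vertex in the hard-core model on $M$. We claim the same for
$\varrho_M'$, with the fugacity of $v_*$ set to $0$.

We use induction on $M$. The root is free with probability $\beta_0/S$, and
$\beta_0\to e^\xi\beta_*$. Given this, an embedding chooses, for each branch $M'$
of $M$, a separate child clause in which the root and exactly one child are
true. It also chooses an embedding of $M'$ at that child. By the multivariate
Mecke formula~\cite{LP18}, the chosen clauses are added independently to the
Poisson process of clauses that do not force the root. The clause for $M'$ has
intensity $S\,\PP$, weighted by the embeddings of $M'$, and it is kept with
probability $1-o(1)$. By Lemma~\ref{lem:W}, replacing $\PP$ by $\PP^\circ$ and
$\overline W_{\rm c}$ by $1$ causes an error $o(1)$. So this clause multiplies the
odds of $s$ by $1-s_{\rm c}$, where $s_{\rm c}$ has intensity $\varrho_{M'}$ or
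$\varrho'_{M'}$. The remaining clauses contribute $e^Z$. The root is pinned or
exposed with probability tending to $1-e^{-\xi}$, and then $s=0$. This is the
tree recursion of the hard-core model. Finally, if the top vertex is $v_*$, then
the weight $p_{\iota(v_*)}/\xi$ has mean one and vanishes unless the root is
pinned. This proves the claim.

Averaging $\varphi(\bar q)$ over the coin gives $\widetilde\varphi(s)/2$. Expand
$W-1$ by Lemma~\ref{lem:W}, and group the embeddings of $G$ by the vertex $i$ sent
to the root. We obtain
\[
 S\,\E^\circ\bigl[(W-1)\varphi(\bar q)\bigr]
 =\frac{\theta\xi(e^\xi\beta_*)^{|G|}}2
 \Bigl(\sum_{i\in G}\E\bigl[\widetilde\varphi(s_i')-\widetilde\varphi(s_i)\bigr]+o(1)\Bigr).
\]
The error is uniform over admissible $\varphi$, by boundedness and
equicontinuity. Lemma~\ref{lem:gadget} now gives \eqref{eq:gain}.

\paragraph{Step 4: Comparison with the critical recursion.}
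Every convex combination $\nu'$ of $\nu_j^{\gamma_*}$ and $\nu_{j+1}^{\gamma_*}$
satisfies $\nu'\preceq\R\nu'\preceq\nu_*$. By continuity and
Proposition~\ref{prop:soft}(a), we can choose such a $\nu'$ with
\[
 |\R\nu'|=1-(C_3+2)\theta .
\]
Then $\R\nu'\Rightarrow\nu_*$. Write $\nu_{r+1}=e^{*\Sigma}$ as in
Lemma~\ref{lem:step}, and put $\Sigma'=\Sigma_{\nu'}+(\ln\beta_*)\delta_0$. Let
$\bar\mu$ be the measure in \eqref{eq:mv}. Its Fourier transform is
$\int_0^1\widehat{\nu_{r+1}}^{\,t}\,\widehat{\R\nu'}^{\,1-t}\dd t$. Hence
$\bar\mu\Rightarrow\nu_*$, and by \eqref{eq:mass},
\[
 |\bar\mu|\le\tfrac12\bigl(|\nu_{r+1}|+|\R\nu'|\bigr)\le1-\theta .
\]
Let $\kappa\le1/\theta$ be the test from Lemma~\ref{lem:harnack} for $\bar\mu$. Put
$P=P_{\bar\mu*\kappa}$, so that $P(1,1)\le2C_1\kappa(0)$. Since
$\T(\bar\mu*\kappa)=\kappa-1$, equations \eqref{eq:mv} and \eqref{eq:step} give
\begin{equation}\label{eq:pair}
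 [\kappa,\nu_{r+1}-\R\nu']=[\kappa-1,\nu_r-\nu']
 +4S\,\E^\circ\bigl[P(\overline W,\bar q)-P(1,\bar q)\bigr]+O(\theta^3)\kappa(0).
\end{equation}

The function $\varphi=\varphi_{\bar\mu*\kappa}/\kappa(0)$ is admissible, and for
$x\ge0$ and $q\in[0,1]$,
\[
 P(x,q)-P(1,q)\ge\kappa(0)\bigl((x-1)\varphi(q)-C(x-1)^2\bigr).
\]
For $|x-1|\le1/2$, this follows from \eqref{eq:harnack} and
$\partial_x^2P(x,q)=-qx^{-2}\varphi_{\bar\mu*\kappa}'(q/x)$. For $|x-1|>1/2$, it
follows from \eqref{eq:crude}. By \eqref{eq:gain} and Lemma~\ref{lem:W}, the
middle term on the right of \eqref{eq:pair} is thus at least
$(4c_3\theta-C\theta^2)\kappa(0)$. By \eqref{eq:ordergap}, \eqref{eq:stationary}
and $\nu'\preceq\R\nu'$, the first term is at least
$[\kappa-1,\nu_{r+1}-\R\nu']-\theta^2$. Subtracting, we find for small $\theta$ that
\[
 (2C_3+2)\theta\ \ge\ |\nu_{r+1}|-|\R\nu'|\ \ge\ c_3\theta\,\kappa(0)-\theta^2 .
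\]
This is impossible, because $\kappa(0)\to\infty$ by Lemma~\ref{lem:harnack}.
\end{proof}

We now fix $\theta$ and $L_0$ as in Theorem~\ref{thm:escape}, with
$e^{-C_2\theta}\beta_*\ge1/3$ and $\gamma_*+\delta+\xi<1$. This fixes the constant
$\delta=\theta^3$ of Theorem~\ref{thm:main}.

\subsection{Local updates}

\begin{lemma}[Amplification]\label{lem:amplify}
For large $k$, there is an observation, pruned at every level, that reveals
all spins at depth at least $L=O(\ln\ln k)$ and whose $\PP$-posterior $q$ satisfies
$\E[2q(1-q)]\ge(\ln k)^{13}/k$.
\end{lemma}
\begin{proof}
First add pruning at every level of the depth-$L_0$ observation. The
\emph{skeleton} of an active root consists of the variables reached by passing
repeatedly to the active child of a kept clause. Let $b_r/S$ be the probability,
for the depth-$r$ observation, that the root is active and some skeleton
variable above depth $r$ has a crowded child clause. Activity of the root is
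the absence of one class of clauses, so it is independent of the kept and
crowded clauses. Hence $b_0=0$ and $b_{r+1}\le Cu_{r+1}(b_r+u_r^2/\lambda)$. So
$b_{L_0}\to0$ as $k\to\infty$.

Outside this event, each child clause of a skeleton variable above depth $L_0$
is either kept or contains an inactive child with a true literal. Inactive
variables have known spins, and they are not free in any assignment compatible
with the observation. So the constraints and the weight \eqref{eq:weight}
factor between the skeleton and the remaining variables. Pruning then leaves
the root posterior unchanged. The pruned observation therefore has
$I\ge101-b_{L_0}\ge100$.

Given an observation with measure $\nu$, and a number $U\le I(\nu)$, we can
\emph{sharpen} it as follows. Let $q_{\rm act}\in\{q,1-q\}$ be the
$\PP^\circ$-posterior probability of the actual root spin. Retain the root with
probability
\[
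 \frac U{I(\nu)}\cdot\frac{\min\{q,1-q\}}{q_{\rm act}},
\]
and otherwise reveal all spins of the tree. A retained root has posterior
$1/2$, so the new measure is $U\delta_0$. Call the root active if it is retained
or free. Then $u\le U+1$. For $100\le U\le30\ln\ln k$, one step with pruning
gives, by \eqref{eq:sandwich} and Proposition~\ref{prop:soft}(b) with $T=2$,
\[
 I(\nu^+)\ge\frac{e^{-2}e^{c_0U}}{30(1+U)}\ge e^{U/2}.
\]
Start with $U=100$, and double $U$ at each level until it is capped at
$30\ln\ln k$. The last step gives $I\ge(\ln k)^{15}$.

Under $\PP^\circ$, the optimal error probability for predicting the root spin is
$I/(2S)$. Passing to $\PP$ changes it by at most
$\PP(\text{root is free})\le1/S$. Finally, $2q(1-q)\ge\min\{q,1-q\}$ and
$S\le2k\ln k$.
\end{proof}

\begin{definition}[Local update]\label{def:update}
Let $F$ be a marked formula, $x\in\Omega_F$, and $o$ a variable. If $o$ is not
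tame, the update $K_o$ does nothing. Otherwise it proceeds as follows.
\begin{enumerate}
\item Reveal all spins outside the radius-$L$ ball of $o$ in the unmarked
subformula.
\item In this ball, expose each variable independently with probability
$1-e^{-\delta}$. Also expose each variable that lies in a marked clause in which
exactly one other variable has a true literal and that variable is free.
\item Generate the observation of Lemma~\ref{lem:amplify}, rooted at $o$.
\item Resample the assignment from the measure \eqref{eq:weight} on $\Omega_F$,
conditioned on all this information.
\end{enumerate}
\end{definition}

The update inspects only the ball of radius $L+8\le2k+4$. It resamples from a
conditional distribution, so it is reversible with respect to $w$ and positive
semidefinite.

Its input $x$ and output $y$ are joined by a satisfying path of length
$\Ham(x,y)$, by the argument of \cite[Theorem~4.8(i)]{WYYZ26}. Indeed, suppose
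that no variable on which they differ can be flipped in $x$. Then each such
variable is forced by a clause that contains another one, and this creates a
cycle in a tree.

Define the \emph{flow} $\fl(x)$ as the sum over $o$ of the probability that $K_o$
flips $o$ when applied to $x$.

\begin{lemma}[Flow]\label{lem:flow}
Under the pinned law, the probability that $F$ is regular and $\fl(x)<2\eta n$ is
at most $e^{-\rho n}$.
\end{lemma}
\begin{proof}
Let $o$ be tame, and let $v$ lie in its unmarked ball. In each marked clause
containing $v$, all other variables are revealed in step~1. So $p_v$ is known,
and $p_v\ge1$ determines $x_v$. Through such a clause, $x_v$ can also affect
$p_{v'}$ for another variable $v'$. This requires that $v'$ carry the only other
true literal, and it affects the weight only if $v'$ is free. In that case $v$
is exposed. Hence step~4 is given by the same product formula as the
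$\PP$-posterior in the tree model.

As $n\to\infty$, the unmarked neighborhood of $o$ and its pin counts converge to
the tree model, by the usual Poisson local limit \cite[Lemma~2.4]{WYYZ26}. At
each variable, the marked clauses that cause exposure arrive independently of
this neighborhood, at a rate $O(ke^{-\lambda_0})=O(1/\lambda)$. We define $\epsilon$
to be $\delta$ plus this rate. By Lemma~\ref{lem:amplify}, the expected
probability of flipping $o$ is at least $(\ln k)^{13}/k$ in the limiting tree.

A child clause with at least four true literals has at least three true
children. It is never kept, so the subtrees of its children are revealed.
Under any resampled assignment, it neither forces a variable nor creates a
conflict. Deleting such clauses therefore does not change the flip
probability. Let $\mathcal L$ consist of the clauses of $\Phi_1\cup\Phi_2$ with one,
two or three true literals under $x$, with their marks and labels. This is a
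Poisson formula of mean degree at most $k^3\lambda$. At a tame $o$, the flip
probability is a function of the radius-$(L+12)$ ball of $o$ in $\mathcal L$.

Let $f_o$ be this function if that ball is a tree with degrees at most $k^4$, and
let $f_o=0$ otherwise. In the limit, the degree bound fails with probability at
most $k^{O(L)}e^{-k^4}$. So $\E f_o\ge(\ln k)^{13}/(2k)\ge4\eta$ for large $n$.
Inserting or deleting one clause of $\mathcal L$ changes $\sum_of_o$ by at most
$k^{O(L)}$. The bounded-differences inequality for Poisson formulas
\cite[Lemmas~2.6 and~2.7]{WYYZ26} gives $\sum_of_o\ge3\eta n$, except with
probability $3\exp(-k^{-O(L)}n)\le e^{-\rho n}$. If $F$ is regular, then
$\fl(x)\ge\sum_of_o-\eta n$.
\end{proof}

\section{Proof of single-variable connectivity}

For an assignment $z$, the \emph{walk from $z$} runs on the formula $F^z$. At
each step it chooses a uniform variable $o$ and applies $K_o$. Let $X^z$ be its
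state after $t_\star=\lceil2n/\eta^2\rceil$ steps. If $z$ is uniform, then by
reversibility $F^z$ and the current state have the pinned law at every step.
The construction is invariant under flipping a variable together with all its
literal signs. So the failure probabilities in the next two lemmas are the
same for every fixed $z$, and in their proofs we may take $z$ uniform.

\subsection{The walk moves far}\label{sec:walk}

\begin{lemma}[Displacement]\label{lem:far}
Put $d_\star=8\ln(1/\rho)/k$. For every $z$, the probability that $F^z$ is regular
and $\Ham(z,X^z)\le d_\star n$ is at most $e^{-\rho n/2}$.
\end{lemma}
\begin{proof}
Let $\Omega'$ consist of the solutions $x$ of $F=F^z$ with $\fl(x)\ge2\eta n$ and
$|\ln w(x)|\le n/k$. We have $|\ln w|\le\sum_{v\text{ free}}(1+p_v)$. Under the
pinned law, the variables are free independently with probability
$O(1/(k\ln k))$, and the $p_v$ are dominated by independent $\mathrm{Pois}(2\xi)$
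variables. Hence $|\ln w|>n/k$ with probability at most $e^{-n/(2k)}$. By
stationarity and Lemma~\ref{lem:flow}, the probability that $F$ is regular and
the walk ever lies outside $\Omega'$ is at most
$(t_\star+1)(e^{-\rho n}+e^{-n/(2k)})$.

\paragraph{Small sets expand.}
Fix $F$, and let $Q=\frac1n\sum_oK_o$. For a nonempty $A\subseteq\Omega'$, let
$\mathsf H$ denote entropy in bits when $x\in A$ is drawn with probability
proportional to $w$. Let $D_p$ contain each variable independently with
probability $p$. We may regard the random exposures in $K_o$ as given by
$D=D_p$, with $p=1-e^{-\delta}\ge\delta/2$.

Given $D$, the update is still reversible, and it fixes $x_D$. Split $A$ into
classes according to $x_{D\setminus o}$, and split each class into $A_0,A_1$
according to $x_o$. The weighted flow between $A_0$ and $A_1$, in both directions
together, is at most $2\min\{w(A_0),w(A_1)\}$. The binary entropy of $s$ is at least
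$2\min\{s,1-s\}$. Therefore
\[
 \sum_o\sum_{\substack{x,y\in A\\x_o\ne y_o}}w(x)K_o(x,y)
 \le w(A)\sum_o\E\,\mathsf H(x_o\mid x_{D_p\setminus o})
 \le\frac{w(A)\log_2|A|}{p}.
\]
For the last inequality, note that the sum of conditional entropies is the
derivative of $\E\,\mathsf H(x_{D_p})$ in $p$, and that it is nonincreasing in $p$.
Subtracting this from the total flow out of the points of $A$, we obtain
\begin{equation}\label{eq:expand}
 \sum_{x\in A}w(x)\,Q(x,A^c)\ge\eta\,w(A)
 \qquad\text{whenever }A\subseteq\Omega',\ |A|\le2^{\delta\eta n/2}.
\end{equation}

\paragraph{The walk spreads out.}
We use the standard spectral-profile argument~\cite{GMT06}, as in
\cite[Lemma~7.9]{WYYZ26}. Let $Q'$ be the restriction of $Q$ to $\Omega'$. Its
spectrum on $\ell^2(w)$ lies in $[0,1]$. For $z\in\Omega'$, put
$f_j(y)=(Q')^j(z,y)/w(y)$ and $\zeta=2^{-\delta\eta n/2}e^{n/k}$. Since
$\|f_j\|_1\le1$, the function $(f_j-\zeta)_+$ is supported on at most
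$2^{\delta\eta n/2}$ states. Its squared norm is at least $\|f_j\|_2^2-2\zeta$.
Cheeger's inequality and \eqref{eq:expand} bound its Dirichlet form below by
$\eta^2/2$ times this squared norm. The Dirichlet form of $f_j$ is at least as
large. Hence
\[
 \|f_{j+1}\|_2^2\le\|f_j\|_2^2-\frac{\eta^2}2\bigl(\|f_j\|_2^2-2\zeta\bigr).
\]
Starting from $\|f_0\|_2^2\le e^{n/k}$, this gives $\|f_{t_\star}\|_2^2\le3\zeta$.

The Hamming ball $B$ of radius $d_\star n$ about $z$ has
$\exp(O((\ln k)^8/k)\,n)$ elements. By Cauchy--Schwarz, the walk stays in $\Omega'$
and ends in $B$ with probability at most $(3\zeta e^{n/k}|B|)^{1/2}$. This is at
most $e^{-n/k}$, because $\delta\eta$ has order $(\ln k)^{10}/k$. Adding the failure
probabilities proves the lemma.
\end{proof}

\subsection{Repair and stability}

The walk ends in the pinned law, whereas Proposition~\ref{prop:repair} concerns
the ordinary planted law. We pass from one to the other by adding clauses once
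more. Let $\Phi_3$ be an independent copy of the labeled formula $\Phi_2$, and
write $X=X^z$. Form $F'$ from $F^z$ by adding every clause of $\Phi_3[X]$, except
those that force some $v$ under $X$ and have label at most $g_v(X)$. Put
\[
 F^{z,+}=F'\cup(\Phi_1\setminus\Phi_1[z]),\qquad\text{so that}\qquad
 \Phi_1\subseteq F^{z,+}\subseteq\Phi_1\cup\Phi_2\cup\Phi_3 .
\]

\begin{lemma}[Repair of the endpoint]\label{lem:endpoint}
For every $z$, the probability that $\Phi_1\cup\Phi_2\cup\Phi_3$ is regular and $X^z$
is not repairable in $F^{z,+}$ is at most $e^{-\rho^9n}$.
\end{lemma}
\begin{proof}
The pair $(F^z,X)$ has the pinned law. Given $X$ and the unmarked clauses, the
marked clauses forcing $v$ have rate $\xi(1+g_v)$, and the added ones have rate
$\xi(1-g_v)$. Every other satisfying pattern has rate $\xi$ in each of these two
families. So, given $X$, the formula $F'$ has the law of $\Psi[X]$ for
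$\Psi\sim\Po[\lambda+\xi]$. Note that $\lambda+\xi\le\ln k+\ln\ln k+1$.

Given $z$, the clauses of $\Phi_1\setminus\Phi_1[z]$ are independent of $(F',X)$. We
may therefore realize them inside a formula $\Psi'\sim\Po[\lambda+\xi]$ that is
independent of $(z,F',X)$. In such a clause, the literals true under $X$ are
those on variables where $X$ and $z$ differ. Suppose $\Ham(z,X)\ge d_\star n$. Then
the number of these clauses with fewer than two true literals is Poisson, with
mean at most $\lambda n(1-d_\star)^{k-1}\le\rho^5n$. It exceeds $\rho^4n$ with
probability at most $e^{-\rho^4n}$. The lemma follows from Lemma~\ref{lem:far} and
Proposition~\ref{prop:repair}.
\end{proof}

We couple the walks from different assignments by using the same $\Phi_1$ and
$\Phi_2$, the same variables $o$, and the same random seeds for the updates.

\begin{lemma}[Stability]\label{lem:stable}
There is $\varepsilon_k>0$ with the following property. Fix $\Phi_1$ and $\Phi_2$. Let
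$B$ be a set of variables such that at most $\varepsilon_kn$ variables lie within
distance $2k+10$ of $B$ in $\Phi_1\cup\Phi_2$. If $z$ and $z'$ agree outside $B$, then
$\Ham(X^z,X^{z'})\le\rho^2n/8$ with probability $1-e^{-\Omega_k(n)}$ over the updates.
\end{lemma}
\begin{proof}
Let $B^+$ be this neighborhood of $B$. The formulas $F^z$ and $F^{z'}$ differ only
within distance four of $B$. So for $o\notin B^+$, the two walks use the same
update rule. Let $M=(kD_k)^{2k+6}$. This bounds both the size of the ball of a
tame variable and the number of such balls that contain a given variable.

Suppose the walks are at distance $d$. A step can increase $d$ only if $o\in B^+$,
or if $o$ is tame and its ball contains a disagreement. This has probability at
most $(\varepsilon_kn+Md)/n$, and the increase is at most $2M$.

Consider $\lfloor n/(12M^2)\rfloor$ consecutive steps that begin with $d\le b$,
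where $b\ge\varepsilon_kn$. While $d\le2b$, the number of increases is dominated by a
binomial variable with mean at most $b/(4M)$. So $d\le2b$ at the end of these
steps, except with probability $e^{-b/(12M)}$. The whole walk is covered by
$j=\lceil25M^2/\eta^2\rceil$ such periods. We take $\varepsilon_k=2^{-j}\rho^2/8$.
\end{proof}

\subsection{Path construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $m=0$ is trivial. Otherwise, $\ell=km/(2^kn)$ lies in $(0,\lambda]$ by
\eqref{eq:range}. Split the variables into $b_\star$ nearly equal blocks, where
the constant $b_\star=b_\star(k)$ is chosen below. Given $\Phi,\sigma,\tau$, the
algorithm proceeds as follows.
\begin{enumerate}
\item Sample $\Phi_{\rm aux}$ and form $\Phi_+$ as in
Proposition~\ref{prop:transfer}. Sample $\Phi_{\rm top}\sim\Po[\lambda-\ell]$. Put
$\Phi_1=\Phi_+\cup\Phi_{\rm top}$, in random order. Sample the marks, $\Phi_2$ and
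$\Phi_3$.
\item For $0\le i\le b_\star$, let $z_i$ equal $\tau$ on the first $i$ blocks and
$\sigma$ elsewhere. Run the coupled walks, and put $x_i=X^{z_i}$.
\item For $0<i<b_\star$, repair $x_i$ in $F^{z_i,+}$ with $V=\varnothing$. This gives a
solution $y_i$ of $\Phi$ and a set $U_i$ outside which $y_i=x_i$. For
$i\in\{0,b_\star\}$, put $y_i=x_i$ and $U_i=\varnothing$.
\item For $0\le i<b_\star$, let $V_i$ consist of $U_i$, $U_{i+1}$, and the variables on
which $x_i$ and $x_{i+1}$ differ. Repair $x_i$ in $F^{z_i,+}$ with $V=V_i$, and use the
result to join $y_i$ to $y_{i+1}$ by a satisfying path for $\Phi$.
\item Output the walk from $\sigma$, the paths from step~4, and the reversed walk
from $\tau$. Expand each local update into single flips.
\end{enumerate}

\paragraph{Correctness.}
Suppose that every $x_i$ is repairable and that $\Ham(x_i,x_{i+1})\le\rho^2n/8$ for
all $i$. Then $|U_i|\le\rho^2n/8$, so $|V_i|\le\rho^2n/2$. Both $y_i$ and $y_{i+1}$ equal
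$x_i$ outside $V_i$. Hence step~4 succeeds, with paths of length at most $\rho n$.
Since $\Phi$ is contained in $F^\sigma$ and in $F^\tau$, the two outer walks stay in
$\Omega_\Phi$. The output is a satisfying path from $\sigma$ to $\tau$ of length $O_k(n)$.

\paragraph{Regularity and closeness.}
All formulas used by the algorithm are contained in
\[
 \mathcal E=\Phi\cup\Phi_{\rm aux}\cup\Phi_{\rm top}\cup\Phi_2\cup\Phi_3 ,
\]
which does not depend on $\sigma$ or $\tau$. Except with probability
$e^{-\Omega_k(n)}$, it has at most $2^kn$ clauses.

For each $\varepsilon>0$ there is $\varepsilon'>0$ such that, with probability
$1-e^{-\Omega_k(n)}$, every set of at most $\varepsilon'n$ variables meets at most
$\varepsilon n$ clauses of $\mathcal E$. This follows from a Chernoff bound and a union
bound. Applying it $2k+10$ times, we can choose $b_\star$ so that every block
satisfies the hypothesis of Lemma~\ref{lem:stable} in $\mathcal E$.

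By Proposition~\ref{prop:reg}, $\mathcal E$ has these properties and is regular,
except with probability $2n^{-4}$. By Markov's inequality, for all $\Phi$ outside
an event of probability $2n^{-2}$, the conditional probability that one of these
properties fails is at most $n^{-2}$. When they hold, Lemma~\ref{lem:stable}
gives the required closeness of the $x_i$ for any pair $\sigma,\tau$, except with
probability $e^{-\Omega_k(n)}$.

\paragraph{Repairability.}
Let $b(\Psi,\sigma,\tau)$ be the probability, when the algorithm is run with
$\Phi_+=\Psi$, that $\Phi_1\cup\Phi_2\cup\Phi_3$ is regular but some $x_i$ is not
repairable. Fix $\sigma,\tau$ and let $\Psi\sim\Po[\ell]$. Then $\Phi_1\sim\Po[\lambda]$,
and the $z_i$ are fixed. By Lemma~\ref{lem:endpoint}, $b$ has mean at most
$(b_\star+1)e^{-\rho^9n}$. Since $(3/4)^k=o_k(\rho^9)$,
Proposition~\ref{prop:transfer} gives
\[
 \E\bigl[\mathbf 1_{\mathcal Z}\,b(\Phi_+,\sigma,\tau)\bigr]\le e^{-\rho^9n/2}
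\]
for independent uniform solutions $\sigma,\tau$. Apply Markov's inequality twice.
For all $\Phi\in\mathcal Z$ outside an event of probability $e^{-\rho^9n/6}$, all but
an $e^{-\rho^9n/6}$ fraction of the pairs have conditional failure probability at
most $e^{-\rho^9n/6}$.

The formulas excluded so far have total probability at most
$1/(2n)+2n^{-2}+e^{-\rho^9n/6}\le1/n$. For every other formula and every remaining
pair, the algorithm fails with probability at most $n^{-2}+e^{-\Omega_k(n)}$. By
averaging, some solution $\sigma$ is connected to a set of solutions of mass
$1-e^{-\Omega_k(n)}$.

\paragraph{Running time.}
The algorithm stops if $\mathcal E$ has more than $2^kn$ clauses or a repair fails.
It performs $O_k(n)$ updates on balls of bounded size and $O_k(1)$ repairs, for a
total time of $O_k(n^2)$. The parameters $\theta,\xi,\lambda$ and the sharpening
ratios $U/I(\nu)$ can be taken rational, because the inequalities that determine
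them have slack. Sampling the remaining distributions to accuracy $n^{-6}$ keeps
the failure probability below $1/n$.
\end{proof}

\begin{thebibliography}{WYYZ26}
\small
\bibitem[AC08]{AC08}
D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions.
In \emph{FOCS}, pages 793--802, 2008.

\bibitem[AG91]{AG91}
M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in
percolation and ferromagnetic models. \emph{J. Stat. Phys.}, 63:817--835, 1991.

\bibitem[BRS19]{BRS19}
L.~Budzynski, F.~Ricci-Tersenghi, and G.~Semerjian. Biased landscapes for random
constraint satisfaction problems. \emph{J. Stat. Mech.}, 023302, 2019.

\bibitem[BS20a]{BS20a}
L.~Budzynski and G.~Semerjian. The asymptotics of the clustering transition for
random constraint satisfaction problems. \emph{J. Stat. Phys.}, 181:1490--1522, 2020.

\bibitem[BS20b]{BS20b}
L.~Budzynski and G.~Semerjian. Biased measures for random constraint
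satisfaction problems: larger interaction range and asymptotic expansion.
\emph{J. Stat. Mech.}, 103406, 2020.

\bibitem[CGG+24]{CGG24}
Z.~Chen, A.~Galanis, L.~A. Goldberg, H.~Guo, A.~Herrera-Poyatos, N.~Mani, and
A.~Moitra. Fast sampling of satisfying assignments from random $k$-SAT with
applications to connectivity. \emph{SIAM J. Discrete Math.}, 38:2750--2811, 2024.

\bibitem[CMM23]{CMM23}
Z.~Chen, N.~Mani, and A.~Moitra. From algorithms to connectivity and back:
finding a giant component in random $k$-SAT. In \emph{SODA}, pages 3437--3470, 2023.

\bibitem[CR23]{CR23}
A.~G. Cavaliere and F.~Ricci-Tersenghi. Biased thermodynamics can explain the
behaviour of smart optimization algorithms that work above the dynamical
threshold. arXiv:2303.14879, 2023.

\bibitem[DSS22]{DSS22}
J.~Ding, A.~Sly, and N.~Sun. Proof of the satisfiability conjecture for large
$k$. \emph{Ann. of Math.}, 196:1--388, 2022.

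\bibitem[GMT06]{GMT06}
S.~Goel, R.~Montenegro, and P.~Tetali. Mixing time bounds via the spectral
profile. \emph{Electron. J. Probab.}, 11:1--26, 2006.

\bibitem[GZ26]{GZ26}
A.~Galanis and X.~Zhang. Sampling colourings of $G(n,d/n)$ down to
non-reconstruction. arXiv:2611.40185, 2026.

\bibitem[KMR+07]{KMRSZ07}
F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian, and L.~Zdeborov\'a.
Gibbs states and the set of solutions of random constraint satisfaction
problems. \emph{Proc. Natl. Acad. Sci. USA}, 104:10318--10323, 2007.

\bibitem[KMZ12]{KMZ12}
F.~Krzakala, M.~M\'ezard, and L.~Zdeborov\'a. Reweighted belief propagation and
quiet planting for random $K$-SAT. \emph{J. Satisf. Boolean Model. Comput.},
8:149, 2012.

\bibitem[LP18]{LP18}
G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge
University Press, 2018.

\bibitem[MS06]{MS06}
A.~Montanari and G.~Semerjian. Rigorous inequalities between length and time
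scales in glassy systems. \emph{J. Stat. Phys.}, 125:23--54, 2006.

\bibitem[MZ08]{MZ08}
T.~Mora and L.~Zdeborov\'a. Random subcubes as a toy model for constraint
satisfaction problems. \emph{J. Stat. Phys.}, 131:1121--1138, 2008.

\bibitem[WYYZ26]{WYYZ26}
C.~Wang, Y.~Yin, Y.~Yu, and Y.~Zhang. Single-variable connectivity in random
$k$-SAT. arXiv:2611.05981, 2026.
\end{thebibliography}

\end{document}
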